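# Maximal lifetimes of the neutral particles in the Grimus–Neufeld model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grimus–Neufeld model (GNM) adds one Higgs doublet and one sterile neutrino to the Standard Model. The lifetime of its pseudoscalar was recently bounded in the limit of the Inert Doublet Model (IDM). We find the exact minimum of the decay rate of each neutral scalar into light neutrinos, taken over all Yukawa couplings that reproduce the neutrino masses, for arbitrary scalar mixing, $CP$ violation and Majorana mass. With one-loop neutrino masses and perturbative couplings, no scalar heavier than 1 eV and no sterile neutrino heavier than 63 keV lives as long as the universe. At the earlier benchmark points the lifetime bound improves by up to eleven orders of magnitude. In and near the IDM limit, the exclusion of the scalars survives the resummation of logarithms up to the Planck scale.

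## 1 Introduction

Neutrino masses and dark matter (DM) both require physics beyond the Standard Model (SM). A DM particle has to be neutral and has to survive for at least $t_U=4.35\times10^{17}$ s. In the IDM and its extensions by singlet fermions, an exact $Z_2$ symmetry guarantees this [1].

The GNM [2] obtains one neutrino mass from the seesaw mechanism and a second one from a loop with the additional doublet. No symmetry protects its new particles, and Ref. [3] asked whether a scalar could nevertheless be DM. Vitkus, Draukšas and Gajdosik [4] computed the two-body decays of the scalars and answered this question in the IDM limit. They found a pseudoscalar lifetime of at most 13 s, for scalar masses between 60 and 800 GeV and a sterile neutrino mass up to 10 TeV. This leaves open general potentials, other mass ranges, and the sterile neutrino itself.

Here we treat these cases. We build on the one-loop mass matrix of Ref. [5], on its determinant as given in Ref. [6], and on the renormalisation group equations of Ref. [7], which were applied to this model in Ref. [8]. The new results are the exact minimal decay rate, a lifetime bound that is uniform in the potential, its resummed version, and an upper limit on the mass of a long-lived sterile neutrino.

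Section 2 fixes the notation. Section 3 gives the minimal decay rates, Section 4 applies them to DM, and Section 5 concludes. The longer derivations are in the appendices.

## 2 The Grimus–Neufeld Lagrangian

### 2.1 Higgs sector

We use the Higgs basis and the conventions of Ref. [4]. With $P_{ab}=H_a^\dagger H_b$, the quartic part of the potential is

$$
V_4=\lambda_1P_{11}^2+\lambda_2P_{22}^2+\lambda_3P_{11}P_{22}+\lambda_4P_{12}P_{21}+\left[\lambda_5P_{12}^2+\lambda_6P_{11}P_{12}+\lambda_7P_{22}P_{12}+\text{h.c.}\right].
\tag{1}
$$

The neutral components are $H_1^0=(v+h_1+i\phi^0)/\sqrt2$ and $H_2^0=(h_2+ih_3)/\sqrt2$. The mass matrix $\mathcal M^2$ of the $h_j$ satisfies

$$
\mathcal M^2_{11}=2\lambda_1v^2,\qquad \mathcal M^2_{12}+i\mathcal M^2_{13}=\lambda_6^*v^2,\qquad \mathcal M^2_{22}-\mathcal M^2_{33}+2i\mathcal M^2_{23}=2\lambda_5^*v^2 .
\tag{2}
$$

The mass eigenstates $S$ are defined by $h_j=\sum_SR_{jS}S$ with $R$ orthogonal. We write

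$$
r_S=R_{1S},\qquad z_S=R_{2S}+iR_{3S},\qquad w_S=(r_S,z_S)^T,\qquad e_1=(1,0)^T,
$$

so that $|z_S|^2=1-r_S^2$ and $\sum_Sr_S^2=1$. The number $r_S$ is the $SWW$ coupling in SM units. The observed Higgs boson has $r_S^2>1/2$, so both *additional* scalars have $r_S^2<1/2$.

By the IDM limit we mean that $\lambda_6=\lambda_7=0$ and that $H_2$ does not couple to quarks or right-handed charged leptons. The additional scalars $H_0$ and $A$ then have $r_S=0$.

### 2.2 Neutrinos

In two-component notation the singlet $N$ enters through

$$
-\mathcal L=\tfrac12MNN+\sum_{a=1,2}N\,Y_a^T(L\epsilon H_a)+\text{h.c.},
\tag{3}
$$

with flavour vectors $Y_a$ and $M>0$. We set $Y=(Y_1,Y_2)$. The active–sterile mixing is $\theta^2=v^2\|Y_1\|^2/(2M^2)$, and the sterile neutrino mass is $m_4\simeq M$. All norms are Euclidean (Frobenius) norms.

We work at leading order in $\theta\ll1$, with tree-level decay amplitudes and one-loop neutrino masses. Charged-lepton Yukawa couplings are neglected inside loops, and light neutrino masses are neglected in the phase space. Section 3.3 replaces the fixed-order treatment by a resummed one.

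For one singlet, eqs. (48), (49) and (52) of Ref. [5] give the light mass matrix

$$
M_\nu=-\frac{v^2}{2M}\,YQY^T,
\tag{4}
$$

$$
Q=e_1e_1^T-\frac{1}{16\pi^2v^2}\Big[3G(m_Z^2)\,e_1e_1^T+\sum_SG(m_S^2)\,w_Sw_S^T\Big],\qquad G(x)=\frac{xM^2}{M^2-x}\ln\frac{M^2}{x}.
\tag{5}
$$

The symmetric $2\times2$ matrix $Q$ does not depend on $Y$. We write $\Delta=\det Q$.

One neutrino, $n_1$, is massless and does not couple to the neutral scalars. We label the other two masses $m_2<m_3$ in either ordering. The normal ordering has $m_2=8.68$ meV and $m_3=50.3$ meV [9]. We quote numbers for this case. The inverted ordering, with $m_2\simeq m_3\simeq50$ meV, gives stronger bounds.

From now on we restrict flavour space to the two massive states. Then $M_\nu=\mathrm{diag}(m_2,m_3)$, and $Y$ and $Q$ are invertible $2\times2$ matrices. Conversely, every solution $Y$ of eq. (4) reproduces the oscillation data after multiplication by the appropriate columns of the PMNS matrix [10].

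Taking the determinant and the inverse of eq. (4) gives

$$
m_2m_3=\Big(\frac{v^2}{2M}\Big)^2|\det Y|^2|\Delta|,\qquad Y^TM_\nu^{-1}Y=-\frac{2M}{v^2}Q^{-1}.
\tag{6}
$$

The first relation is eq. (3.35) of Ref. [6]. The second implies, for every $w\in\mathbb C^2$,

$$
\|Yw\|^2\ge\frac{2Mm_2}{v^2}\,\big|w^TQ^{-1}w\big| ,
\tag{7}
$$

because $|y^TM_\nu^{-1}y|\le\|y\|^2/m_2$. This is the analogue of the bound $\tilde m_1\ge m_1$ known from leptogenesis [11].

## 3 The Higgs decay rates

Inserting the mass eigenstates into eq. (3) gives the couplings

$$
-\mathcal L\supset\tfrac12S\,n^T\mathcal A_Sn+\tfrac1{\sqrt2}S\,N\,(Yw_S)^Tn+\text{h.c.},
$$

where $n$ denotes the light neutrinos and

$$
\mathcal A_S=-\frac{v}{2M}\,YX_SY^T,\qquad X_S=e_1w_S^T+w_Se_1^T .
\tag{8}
$$

The decay rates, summed over light flavours, are

$$
\Gamma_{S\to\nu\nu}=\frac{m_S}{16\pi}\|\mathcal A_S\|^2,\qquad \Gamma_{S\to\nu N}=\frac{m_S}{16\pi}\Big(1-\frac{M^2}{m_S^2}\Big)_+^2\|Yw_S\|^2,
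\tag{9}
$$

with $(x)_+=\max(x,0)$. They agree with the sums of the individual rates in Ref. [4] for $\theta\ll1$.

### 3.1 Higgs decays into two light neutrinos

Eqs. (4) and (8) give

$$
v\,\mathcal A_SM_\nu^{-1}=Y\,(X_SQ^{-1})\,Y^{-1}.
\tag{10}
$$

The eigenvalues of the left-hand side are therefore independent of the Yukawa couplings. They are

$$
k_\pm=e_1^TQ^{-1}w_S\pm\sqrt{(e_1^TQ^{-1}e_1)(w_S^TQ^{-1}w_S)},\qquad |k_+k_-|=\frac{|\det X_S|}{|\Delta|}=\frac{1-r_S^2}{|\Delta|},
$$

where we choose the root so that $|k_+|\ge|k_-|$.

**Result 1.** *For any potential, any $M$ and any $Y$ that solves eq. (4),*

$$
\Gamma_{S\to\nu\nu}\ge\frac{m_S}{16\pi v^2}\left[\frac{2m_2m_3\,(1-r_S^2)}{|\Delta|}+\big(m_2|k_+|-m_3|k_-|\big)_+^2\right].
\tag{11}
$$

*If $k_+\ne k_-$, some solution $Y$ gives equality.*

To prove this, let $s_1\ge s_2$ be the singular values of $v\mathcal A_S$. The determinant of eq. (10) fixes

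$$
s_1s_2=p:=m_2m_3|k_+k_-| .
$$

An eigenvalue cannot exceed the operator norm, so $|k_+|\le s_1/m_2$. Hence $s_1\ge\max(\sqrt p,\,m_2|k_+|)$. The quantity

$$
v^2\|\mathcal A_S\|^2=2p+(s_1-p/s_1)^2
$$

increases with $s_1$ for $s_1\ge\sqrt p$. Inserting the smallest allowed $s_1$ gives eq. (11). Appendix A constructs the couplings that give equality.

In the IDM limit $Q$ is diagonal and $k_+=-k_-$. Moreover $|Q_{22}|=2M|\Lambda|/v^2$, where

$$
|\Lambda|=\frac{|G(m_{H_0}^2)-G(m_A^2)|}{32\pi^2M}
$$

is the loop function of Refs. [3, 4]. The right-hand side of eq. (11) becomes $m_Am_2m_3/(16\pi M|\Lambda Q_{11}|)$. With $Q_{11}\simeq1$ this is the bound of Ref. [4], which is thus optimal for this channel.

### 3.2 Higgs decays into a light and a sterile neutrino

Eqs. (7) and (9) give

$$
\Gamma_{S\to\nu N}\ge\frac{m_SMm_2}{8\pi v^2}\Big(1-\frac{M^2}{m_S^2}\Big)_+^2\big|w_S^TQ^{-1}w_S\big| .
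\tag{12}
$$

In the IDM limit, eqs. (11) and (12) are saturated together by taking $Y_2$ along $n_2$ and $Y_1$ along $n_3$. The coupling of $A$ to $NN$ is proportional to $Y_1^\dagger Y_2$ and vanishes at that point. If $A$ is the lightest state of $H_2$, it has no other two-body decay at tree level. The exact minimum of its total two-body rate is therefore

$$
\Gamma_A^{\min}=\frac{m_Am_2}{16\pi|\Lambda|}\left[\frac{m_3}{M|Q_{11}|}+\Big(1-\frac{M^2}{m_A^2}\Big)_+^2\right].
\tag{13}
$$

The second term is absent from the bound of Ref. [4]. For $M\ll m_A$ it exceeds the first by the factor $M/m_3$. Table 1 shows the effect.

| $M$ | $m_{H_0}$ | Bound of Ref. [4] | $1/\Gamma_A^{\min}$ |
|---|---|---|---|
| 50 eV | 300 GeV | $3.2\times10^{-20}$ s | $3.2\times10^{-23}$ s |
| 10 GeV | 300 GeV | $1.2\times10^{-3}$ s | $6.7\times10^{-15}$ s |
| 10 TeV | 800 GeV | 13 s | 12 s |

*Table 1: Upper limits on the lifetime of $A$ for $m_A=60$ GeV at the three benchmark points of Ref. [4].*

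### 3.3 Higgs decays for a very heavy sterile neutrino

Let $\mu_0$ be the larger of $v$ and the heaviest scalar mass. For $M\gg\mu_0$, both $Q$ and the decay amplitude receive large logarithms, which we now resum. We define $t=\ln(\mu/\mu_0)/(16\pi^2)$ and denote its value at $\mu=M$ by $t_f$. For $M\le M_{\rm Pl}=2.4\times10^{18}$ GeV one has $t_f\le0.24$.

Below $M$, the neutral fields interact through

$$
\mathcal L=\tfrac12\sum_{a,b}H_a^0H_b^0\,\nu^TC^{ab}\nu+\text{h.c.},\qquad C^{ab}(M)=\frac{Y_aY_b^T+Y_bY_a^T}{2M}.
$$

We collect the coefficients into $c=(C^{11},C^{22},\sqrt2\,C^{12})^T$. The flavour-symmetric part of eq. (7) of Ref. [7] then reads $dc/dt=(\gamma-3g^2)\,c$, with the Hermitian matrix

$$
\gamma=\begin{pmatrix}
4\lambda_1+2T_{11}&4\lambda_5^*&\sqrt2(2\lambda_6^*+T_{21})\\
4\lambda_5&4\lambda_2+2T_{22}&\sqrt2(2\lambda_7+T_{12})\\
\sqrt2(2\lambda_6+T_{12})&\sqrt2(2\lambda_7^*+T_{21})&2(\lambda_3+\lambda_4)+T_{11}+T_{22}
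\end{pmatrix}.
\tag{14}
$$

Here $T_{ab}$ is the Hermitian matrix of quark Yukawa traces, with $T_{11}\simeq3y_t^2$. The Higgs basis is fixed at $\mu_0$.

Let $\gamma^{(2)}$ be the upper left $2\times2$ block of $\gamma$. Let $\omega$ be the largest eigenvalue of $\gamma_{33}\mathbb 1-\gamma^{(2)}$, or zero if that eigenvalue is negative. The $Z_2$-breaking entries are measured by $\beta=(|\gamma_{13}|^2+|\gamma_{23}|^2)^{1/2}$. We define

$$
K=\int_0^{t_f}\!\omega\,dt,\qquad \eta=\int_0^{t_f}\!\beta\,dt,\qquad \tan\chi_0=\frac{\sqrt2\,|r_S|}{|z_S|},
$$

$$
\bar\chi=\min\left\{e^K(\chi_0+\eta),\ \chi_0+\eta+K/2\right\}.
$$

**Result 2.** *If $\bar\chi<\pi/4$, then to all orders in the leading logarithms*

$$
\Gamma_{S\to\nu\nu}\ge\frac{m_Sm_2m_3}{4\pi v^2}\,(1-r_S^2)\,(1-\tan^2\bar\chi)\,e^{-2K-4\eta}.
\tag{15}
$$

The proof is in Appendix C. The masses in eq. (15) are those at $\mu_0$. SM running from $v$ up to $\mu_0$ increases them [12], so it is conservative to use the measured values.

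In the IDM limit $\eta=\bar\chi=0$, and the condition of Result 2 always holds. The remaining quantity $K$ can be bounded without solving the evolution equations.

Suppose that $H_2$ does not couple to quarks. Eq. (10) of Ref. [7] gives

$$
\begin{aligned}
\frac{d\lambda_2}{dt}={}&24\lambda_2^2-3\lambda_2(3g^2+g'^2)+\tfrac38(3g^4+2g^2g'^2+g'^4)\\
&+\lambda_3^2+(\lambda_3+\lambda_4)^2+4|\lambda_5|^2+12|\lambda_7|^2 .
\end{aligned}
$$

The minimum of the first line over $\lambda_2$ is $\tfrac3{32}(3g^4+2g^2g'^2+3g'^4)\ge0$. With $\sigma=|\lambda_3+\lambda_4|+2|\lambda_5|$ we therefore have

$$
\frac{d\lambda_2}{dt}\ge\frac{\sigma^2}{2}.
\tag{16}
$$

We assume $\lambda_2(\mu_0)\ge0$ and the unitarity limit $\lambda_2(M)\le4\pi/3$ [13]. Along the running we also assume $y_t\le1$ and $\lambda_1\ge-\tfrac32y_t^2$. The last condition admits a metastable vacuum like that of the SM.

Eq. (14) then gives $\omega\le2\sigma+3y_t^2$. The Cauchy–Schwarz inequality and eq. (16) yield

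$$
K\le2\sqrt{2t_f\,\lambda_2(M)}+3t_f\le3.56 .
\tag{17}
$$

## 4 Dark matter candidates in the GNM

### 4.1 The scalars

Any partial rate bounds the lifetime from above, whatever other channels are open. Result 1 therefore gives

$$
\tau_S\le\frac{8\pi v^2}{m_Sm_2m_3}\,\frac{|\Delta|}{1-r_S^2}=2.3\times10^3\ \text{s}\;\frac{\text{GeV}}{m_S}\;\frac{|\Delta|}{1-r_S^2}.
\tag{18}
$$

Cancellations in $\Delta$ only strengthen this bound. A long lifetime would need a large $|\Delta|$.

To exclude this, let $m_0$ be the smallest of $m_Z$ and the three neutral scalar masses, and define

$$
\ell=\frac{\ln(M^2/m_0^2)}{1-m_0^2/M^2},\qquad \varepsilon=\frac{\ell}{16\pi^2}\sqrt{4|\lambda_5|^2+|\lambda_6|^2},\qquad \varepsilon_1=\frac{\ell}{16\pi^2}\Big(2\lambda_1+\frac{3m_Z^2}{v^2}\Big).
$$

Appendix B shows that, for all mixing angles and phases and however heavy the scalars are,

$$
|Q_{12}|^2+|Q_{22}|^2\le\varepsilon^2,\qquad 1-\varepsilon_1\le Q_{11}\le1 .
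\tag{19}
$$

Thus $|\Delta|\le\varepsilon\,(\max\{1,\varepsilon_1\}+\varepsilon)$. If $\varepsilon,\varepsilon_1\le1$, one has more precisely $|\Delta|\le|Q_{22}|+1-|Q_{22}|^2\le5/4$.

For $|\lambda_i|\le4\pi$, $M\le M_{\rm Pl}$ and $m_0\ge1$ eV, we have $\ell\le127$, $\varepsilon\le22.6$ and $\varepsilon_1\le20.6$. Hence $|\Delta|<10^3$ on this whole range.

**Result 3.** *Each additional neutral scalar has $\tau_S\le\tau_*\,(\text{GeV}/m_S)$, with the following values of $\tau_*$.*

- *(a) $\tau_*=6\times10^3$ s at one loop, for any potential with $\varepsilon,\varepsilon_1\le1$.*
- *(b) $\tau_*=5\times10^6$ s at one loop, for any potential with $|\lambda_i|\le4\pi$, $m_0\ge1$ eV and $M\le M_{\rm Pl}$.*
- *(c) $\tau_*=1.5\times10^6$ s with resummed logarithms, in the IDM limit, for $\mu_0\ll M\le M_{\rm Pl}$ and under the assumptions that lead to eq. (17).*

Parts (a) and (b) follow from eqs. (18) and (19) with $r_S^2<1/2$. Part (c) follows from eqs. (15) and (17). Since eq. (17) allows $\lambda_{6,7}\neq0$, part (c) extends to $\chi_0+\eta\le0.01$, where $\bar\chi\le0.36$, with $\tau_*=2\times10^6$ s.

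Part (a) covers the region where the one-loop terms do not exceed the tree-level ones. There a scalar of 60 GeV lives for at most 100 s. Part (b) is a statement about the one-loop formula on the whole parameter range, including corners where higher orders matter. Part (c) shows that these higher orders do not rescue the IDM-like candidate. In all three cases, even a scalar of 1 eV has a lifetime of at most about $0.01\,t_U$.

### 4.2 The sterile neutrino

Decay rates of $N$ in the GNM were studied in Refs. [14]. Here we need a bound that no choice of Yukawa couplings can evade. We assume $\|Y_2\|^2\le4\pi$ and the parameter range of Result 3(b), with scalar masses below $M_{\rm Pl}$.

We first bound the mixing angle. Eq. (7) with $w=e_1$, and eq. (6) with $|\det Y|\le\|Y_1\|\|Y_2\|$, give

$$
\Big|\frac{Q_{22}}{\Delta}\Big|\le\frac{\theta^2M}{m_2},\qquad \frac1{|\Delta|}\le\frac{\theta^2v^2\|Y_2\|^2}{2m_2m_3}.
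\tag{20}
$$

Inserting these into $1=(Q_{11}Q_{22}-Q_{12}^2)/\Delta$ yields

$$
\frac1{\theta^2}\le|Q_{11}|\,\frac{M}{m_2}+|Q_{12}|^2\,\frac{v^2\|Y_2\|^2}{2m_2m_3}.
\tag{21}
$$

In the IDM limit this reduces to $\theta^2\gtrsim m_2/M$, as in Ref. [3]. Similar bounds are known for the type-I seesaw [15]. The second term is needed for a general potential, where $Q_{22}$ can vanish.

Scalar exchange can interfere destructively with $Z$ exchange in $N\to3\nu$. We avoid this by using only final states with a pair of the massless neutrino $n_1$, which does not couple to the neutral scalars. These decays proceed through $Z$ exchange alone. For $M\le m_Z$ the $Z$ propagator is at least as large as its contact limit, so the standard rate [16] gives

$$
\Gamma_N\ge\frac{G_F^2M^5\theta^2}{384\pi^3}.
\tag{22}
$$

For $60\ \text{keV}\le M\le m_Z$, Appendix B gives $0<Q_{11}\le1$ and $|Q_{12}|\le106M^2/(16\pi^2v^2)$. Eqs. (21) and (22) then imply

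$$
\tau_N\le6.7\ \text{s}\,\Big(\frac{\text{GeV}}{M}\Big)^4+7\times10^6\ \text{s}\;\frac{\text{GeV}}{M}.
\tag{23}
$$

The right-hand side decreases with $M$ and is below $t_U$ at $M=63$ keV.

For $M>m_Z$ we use the decay $N\to W^\pm\ell^\mp$ [16]. With $x=m_W^2/M^2$, its rate is

$$
\Gamma_{N\to W\ell}=\frac{\theta^2M^3}{8\pi v^2}(1-x)^2(1+2x)\ge0.12\,\frac{\theta^2M^3}{8\pi v^2}.
$$

The second inequality in eq. (20), together with $|\Delta|<10^3$, gives $\tau_N<10^7$ s. We have thus shown the following.

**Result 4.** *In the stated parameter range, and for any potential, a sterile neutrino with $M\ge63$ keV has $\tau_N<t_U$.*

## 5 Conclusions

In the GNM the same two Yukawa vectors determine the neutrino masses and the decays of the scalars into neutrinos. The eigenvalues of $\mathcal A_SM_\nu^{-1}$ therefore do not depend on these vectors. This fixes the minimal decay rate, eq. (11), for every potential. The bound of Ref. [4] is its IDM limit, and eq. (13) gives the exact minimum of the total two-body rate in that limit.

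At the order considered, the model has no DM candidate heavier than 63 keV and no scalar candidate heavier than 1 eV. This does not require alignment, $CP$ conservation or a low seesaw scale. In and near the IDM limit, the exclusion of the scalars also holds with the leading logarithms resummed up to the Planck scale.

Two cases remain open. A sterile neutrino below 63 keV is not excluded by our lifetime bound, and we have not studied its production or its X-ray signal. Also, Result 2 does not cover potentials that break $Z_2$ so strongly that $\bar\chi\ge\pi/4$. For these we have proved the exclusion only at fixed order.

## Appendix A: Yukawa couplings with the minimal decay rate

Let $k_+\ne k_-$. We first find a symmetric matrix $B$ such that $BM_\nu^{-1}$ has eigenvalues $k_\pm$ and $\|B\|^2$ equals the bracket in eq. (11).

If $m_2|k_+|\ge m_3|k_-|$, we take $B=\mathrm{diag}(m_2k_+,m_3k_-)$.

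Otherwise we write $k_\pm=k_0q^{\pm1}$ with $q=|q|e^{i\varphi}$. Then $1\le|q|<\rho:=\sqrt{m_3/m_2}$, and the number

$$
u=\frac{|q|+|q|^{-1}}{\rho+\rho^{-1}}\cos\varphi+i\,\frac{|q|-|q|^{-1}}{\rho-\rho^{-1}}\sin\varphi
$$

satisfies $|u|\le1$ and $\rho u+u^*/\rho=q+1/q$. We take

$$
B=k_0\sqrt{m_2m_3}\begin{pmatrix}u&i\sqrt{1-|u|^2}\\ i\sqrt{1-|u|^2}&u^*\end{pmatrix}.
$$

The displayed matrix is unitary with determinant one, so $\|B\|^2=2m_2m_3|k_+k_-|$. The matrix $BM_\nu^{-1}$ has trace $k_0(q+1/q)$ and determinant $k_0^2$, as required.

It remains to realise $B$ by Yukawa couplings. The two eigenvectors of $Q^{-1}X_S$ belong to different eigenvalues, so they are orthogonal with respect to the bilinear form $Q$. Neither is null, because $Q$ is invertible. After normalisation they form a matrix $P_1$ with

$$
P_1^TQP_1=\mathbb 1,\qquad P_1^TX_SP_1=\mathrm{diag}(k_+,k_-).
$$

The same argument gives a matrix $P_2$ for the pair $(M_\nu,B)$. Then

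$$
Y=\frac{i\sqrt{2M}}{v}\,(P_1P_2^{-1})^T
$$

solves eq. (4) and gives $v\mathcal A_S=B$.

## Appendix B: Bounding the loop functions

The representation

$$
G(x)=M^2\int_0^\infty\frac{du}{u+M^2}\,\frac{x}{u+x}
$$

shows that $G$ is increasing and concave, with $G(0)=0$. Since $\ell=G(m_0^2)/m_0^2$, it follows for $x,y\ge m_0^2$ that

$$
0\le G(x)\le\ell x,\qquad |G(x)-G(y)|\le\ell\,|x-y| .
\tag{24}
$$

The first inequality, together with $\sum_Sr_S^2m_S^2=2\lambda_1v^2$, gives the bound on $Q_{11}$ in eq. (19).

For the other entries we use the real symmetric matrix $\mathcal G=G(\mathcal M^2)$. Eq. (5) gives

$$
Q_{12}=-\frac{\mathcal G_{12}+i\mathcal G_{13}}{16\pi^2v^2},\qquad Q_{22}=-\frac{\mathcal G_{22}-\mathcal G_{33}+2i\mathcal G_{23}}{16\pi^2v^2}.
\tag{25}
$$

Let $J$ generate rotations of $(h_2,h_3)$, with $J_{32}=-J_{23}=1$ and all other entries zero. Every real symmetric matrix $F$ satisfies

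$$
\|[J,F]\|^2=2|F_{12}+iF_{13}|^2+2|F_{22}-F_{33}+2iF_{23}|^2 .
\tag{26}
$$

In the mass basis, $[J,\mathcal G]_{SS'}=J_{SS'}\,[G(m_{S'}^2)-G(m_S^2)]$. Eq. (24) therefore gives the standard estimate $\|[J,\mathcal G]\|\le\ell\,\|[J,\mathcal M^2]\|$. Evaluating both sides with eqs. (26), (25) and (2) yields the first bound in eq. (19).

For Section 4.2 we use $G(x)\le M^2\left[1+\left(\ln(x/M^2)\right)_+\right]$. This follows from monotonicity for $x\le M^2$, and from $\ln u\le u-1$ for $x>M^2$. If $M\ge60$ keV and $x\le M_{\rm Pl}^2$, it gives $G(x)\le106M^2$.

The number $|\mathcal G_{12}+i\mathcal G_{13}|$ is at most the length of a column of $\mathcal G$, and hence at most its largest eigenvalue. Thus $|Q_{12}|\le106M^2/(16\pi^2v^2)$. For $M\le m_Z$ we also have $0\le1-Q_{11}\le424M^2/(16\pi^2v^2)<0.4$.

## Appendix C: Bounding the resummed amplitudes

We associate to each symmetric $2\times2$ matrix $X$ the vector $\xi=(X_{11},X_{22},\sqrt2X_{12})^T$. Then

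$$
\sum_{a,b}X_{ab}C^{ab}=\xi^Tc,\qquad \det X=\xi_1\xi_2-\tfrac12\xi_3^2 .
$$

At $\mu_0$ we have $M_\nu=-\tfrac{v^2}{2}\xi_m^Tc$ and $\mathcal A_S=-\tfrac v2\xi_S^Tc$, where

$$
\xi_m=(1,0,0)^T,\qquad \xi_S=(2r_S,0,\sqrt2z_S)^T .
$$

The product $\xi^Tc$ is independent of $t$ if $d\xi/dt=-(\gamma^T-3g^2)\xi$. At $t=t_f$ it equals $YX(t_f)Y^T/M$. Eqs. (4) and (8) therefore remain valid with $Q$ and $X_S$ replaced by the evolved matrices $X_m(t_f)$ and $X_S(t_f)$. The proof of Result 1 uses only the form of these two equations, so

$$
\Gamma_{S\to\nu\nu}\ge\frac{m_Sm_2m_3}{8\pi v^2}\left|\frac{\det X_S(t_f)}{\det X_m(t_f)}\right| .
\tag{27}
$$

A common rescaling of both vectors cancels in this ratio, so we may subtract $\gamma_{33}-3g^2$ from the generator. With $\zeta=(\xi_1,\xi_2)^T$ and $b=(\gamma_{31},\gamma_{32})^T$, the evolution becomes

$$
\frac{d\zeta}{dt}=\big(\gamma_{33}\mathbb 1-\gamma^{(2)T}\big)\zeta-b\,\xi_3,\qquad \frac{d\xi_3}{dt}=-b^\dagger\zeta .
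$$

Since $\gamma$ is Hermitian and $\|b\|=\beta$, we obtain

$$
\frac{d\|\zeta\|}{dt}\le\omega\|\zeta\|+\beta|\xi_3|,\qquad \left|\frac{d|\xi_3|}{dt}\right|\le\beta\|\zeta\| .
\tag{28}
$$

For $\xi_m$, these inequalities give $d\|\xi\|/dt\le(\omega+\beta)\|\xi\|$. Hence

$$
|\det X_m(t_f)|\le\tfrac12\|\xi_m(t_f)\|^2\le\tfrac12e^{2K+2\eta}.
\tag{29}
$$

For $\xi_S$ we define $\tan\chi=\|\zeta\|/|\xi_3|$, so that $\chi(0)=\chi_0$. Eq. (28) gives

$$
\frac{d\chi}{dt}\le\beta+\omega\sin\chi\cos\chi\le\beta+\omega\min\{\chi,\tfrac12\}.
$$

Grönwall's inequality for the first alternative and direct integration for the second show that $\chi(t)\le\bar\chi$ on the whole interval.

If $\bar\chi<\pi/4$, then $\|\zeta\|<|\xi_3|$ throughout, and eq. (28) gives $|\xi_3(t_f)|\ge\sqrt2\,|z_S|\,e^{-\eta}$. Therefore

$$
|\det X_S(t_f)|\ge\tfrac12\left(|\xi_3|^2-\|\zeta\|^2\right)\ge(1-r_S^2)(1-\tan^2\bar\chi)\,e^{-2\eta}.
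\tag{30}
$$

Inserting eqs. (29) and (30) into eq. (27) proves eq. (15).

## References

[1] N. G. Deshpande, E. Ma, Phys. Rev. D 18 (1978) 2574; E. Ma, Phys. Rev. D 73 (2006) 077301; N. Rojas, R. Srivastava, J. W. F. Valle, Phys. Lett. B 789 (2019) 132.

[2] W. Grimus, H. Neufeld, Nucl. Phys. B 325 (1989) 18; Phys. Lett. B 486 (2000) 385.

[3] V. Dūdėnas, T. Gajdosik, U. Khasianevich, W. Kotlarski, D. Stöckinger, *Charged lepton flavor violating processes in the Grimus-Neufeld model*, arXiv:2206.00661.

[4] A. Vitkus, S. Draukšas, T. Gajdosik, *Decays of heavy scalars in the Grimus–Neufeld model*, arXiv:2606.13406.

[5] W. Grimus, L. Lavoura, *One-loop corrections to the seesaw mechanism in the multi-Higgs-doublet Standard Model*, arXiv:hep-ph/0207229.

[6] D. Jurčiukonis, T. Gajdosik, A. Juodagalvis, *Seesaw neutrinos with one right-handed singlet field and a second Higgs doublet*, arXiv:1909.00752.

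[7] W. Grimus, L. Lavoura, *Renormalization of the neutrino mass operators in the multi-Higgs-doublet Standard Model*, arXiv:hep-ph/0409231.

[8] A. Ibarra, C. Simonetto, *Understanding neutrino properties from decoupling right-handed neutrinos and extra Higgs doublets*, arXiv:1107.2386.

[9] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[10] J. A. Casas, A. Ibarra, Nucl. Phys. B 618 (2001) 171.

[11] M. Fujii, K. Hamaguchi, T. Yanagida, Phys. Rev. D 65 (2002) 115012.

[12] S. Antusch, J. Kersten, M. Lindner, M. Ratz, Nucl. Phys. B 674 (2003) 401.

[13] I. F. Ginzburg, I. P. Ivanov, Phys. Rev. D 72 (2005) 115010.

[14] H. Erkan, *The decay rate of the sterile neutrino in Grimus Neufeld model*, Master's thesis, Vilnius University (2024); T. Gajdosik, A. Vitkus, *Decay rates of heavy neutrinos in the Grimus-Neufeld model*, talk at Matter to the Deepest, Katowice (2025).

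[15] F. Bezrukov, H. Hettmansperger, M. Lindner, *keV sterile neutrino dark matter in gauge extensions of the standard model*, arXiv:0912.4415.

[16] K. Bondarenko, A. Boyarsky, D. Gorbunov, O. Ruchayskiy, JHEP 11 (2018) 032; A. Atre, T. Han, S. Pascoli, B. Zhang, JHEP 05 (2009) 030.
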